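\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\im}{im}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{nota}[de]{Notation}
\newtheorem*{de*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}
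\newtheorem{ex}[de]{Example}

\title[United homology at every height]{United homology and universal coefficients for Real Lubin--Tate theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousfield's united $K$-theory combines three homology theories into an invariant of projective dimension at most one. We prove the analogue at every chromatic height $n$. For the fixed points of Lubin--Tate theory under formal inversion, $2^{n+1}-1$ explicit theories combine into an invariant of projective and injective dimension at most $n$. The bound is attained, and none of the theories can be left out. This gives universal coefficient and K\"unneth spectral sequences with $n+1$ lines, valid for all modules. The results also hold for $TMF_0(3)$, where we determine which algebraic objects are realised.
\end{abstract}

\maketitle

\textbf{Conventions:} A $\Z/2$-spectrum is a spectrum with an action of $\Z/2$, and equivalences are detected on underlying spectra. We write $\sigma$ for the sign representation and $\rho=1+\sigma$. For $\star\in RO(\Z/2)$ we put $\pi_\star X=[S^\star,X]$, so that in integer degrees these are the homotopy groups of $X^{h\Z/2}$. The underlying homotopy groups are denoted $X_*$. Ring spectra are $E_1$, commutative means $E_\infty$, and modules are left modules. Modules over graded rings are graded, and homological dimensions are taken in this sense.

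\section{Introduction}

The subject of this paper is the universal coefficient problem for higher real $K$-theories at the prime $2$. The ring $KO_*$ has infinite global dimension, so the usual universal coefficient and K\"unneth spectral sequences for $KO$ can have infinitely many lines. Bousfield \cite{Bou90} removed this defect. He considered real, complex and self-conjugate $K$-theory together with the operations between them, and proved that the resulting \emph{united $K$-homology} always has projective and injective dimension at most one. This result underlies his classification of $K$-local spectra, Wolbert's classification of $KO$-modules \cite{Wol98}, and Boersema's K\"unneth formula for real $C^*$-algebras \cite{Boe02}.

Let $E_n$ be the Lubin--Tate spectrum of height $n$ at the prime $2$, with $\Z/2$ acting by formal inversion. The spectrum $E_n^{h\Z/2}$ is the analogue of $KO$ at height $n$. Its homotopy was computed by Hahn and Shi \cite{HS20}, building on Hu and Kriz \cite{HK01}. For the closely related Real Johnson--Wilson theories, Kitchloo and Wilson \cite{KW07} found a nilpotent class whose cofibre is the complex oriented theory, and K\"unneth theorems were obtained in \cite{KLW17} under flatness hypotheses. Meier \cite{Mei12} studied an analogue of Bousfield's theory for $TMF$ at the prime $3$, taking as building blocks the modules which become projective over $TMF(2)$.

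These works leave two questions open above height one:
\begin{itemize}
\item do finitely many theories combine into an invariant of finite homological dimension on all modules?
\item if so, which theories are needed, and what is the dimension?
\end{itemize}

Let $R$ be $KO$ (with $n=1$), or $TMF_0(3)$ (with $n=2$), or $E_n^{hG}$, where $G$ is a finite subgroup of the Morava stabilizer group $\mathbb S_n$ with Sylow $2$-subgroup of order two. For odd $n$, this condition holds for every finite subgroup of even order. In each case the Euler class of $\sigma$ gives a class $x\in\pi_*R$ with $x^{2^{n+1}-1}=0$ (Proposition \ref{pro:nilp}).

\begin{de*}
The \emph{united homotopy} of an $R$-module $M$ is the family of groups
$$\pi_*(M/x^k),\qquad 1\le k\le 2^{n+1}-1,$$
with the operations given by all $R$-module maps between suspensions of the $R/x^k$.
\end{de*}

For $R=KO$ we have $x=\eta$, and this is Bousfield's invariant. Our main result is the following.

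\begin{thm*}[\emph{Theorems \ref{thm:dimension}, \ref{thm:injective} and \ref{thm:minimal}}]
The united homotopy of every $R$-module has projective and injective dimension at most $n$, and projective dimension $n$ occurs. If $k$ is restricted to a proper non-empty subset of $\{1,\dots,2^{n+1}-1\}$, then some finite $R$-module has infinite projective dimension.
\end{thm*}

\begin{cor*}[\emph{Corollaries \ref{cor:uct} and \ref{cor:realise}}]
For all $R$-modules $M$ and $M'$ there are universal coefficient and K\"unneth spectral sequences, converging to $[M,M']_*$ and $\pi_*(M'\wedge_R M)$ and concentrated on $n+1$ lines. If $n\le2$, an algebraic united module is realised by an $R$-module if and only if it has finite projective dimension.
\end{cor*}

The case $n=1$ is essentially due to Bousfield and Wolbert. Our proof does not compute the algebra of operations. It shows instead that the projective dimension of the united homotopy of $M$ is the largest projective dimension of a page of the Bockstein spectral sequence of $M$, taken over the corresponding page for $R$. These rings are regular, although $\pi_*R$ is not. We make no claim about larger Sylow subgroups or odd primes.

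\textbf{Organisation of the paper:}
Section \ref{sec:elements} describes the pages, and the class of ring spectra to which the argument applies. The main step is in section \ref{sec:diff}: if all pages of $M$ are projective, then the pages of $F(M,X)$ are obtained by applying $\Hom$ page by page. Section \ref{sec:dimension} deduces the bound on projective dimension, and then uses Brown--Comenetz duality to bound injective dimension. Section \ref{sec:minimal} shows that the family of theories is minimal.

\tableofcontents

\section{Bockstein spectral sequences and united homotopy}\label{sec:elements}

\subsection{The pages of a $\Z/2$-spectrum}\label{sub:pages}

Let $a\in\pi_{-\sigma}S^0$ be the inclusion $S^0\to S^\sigma$. The cofibre of $a^k:\Sigma^{-k\sigma}X\to X$ is
$$X/a^k=F(S(k\sigma)_+,X).$$
It is a module over the ring $F(S(k\sigma)_+,S^0)$, in which $a^k=0$. Hence $a^k$ annihilates $\pi_\star(X/a^k)$. For $k=1$ we get an exact couple
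$$\pi_\star X\xrightarrow{\ a\ }\pi_\star X\xrightarrow{\ j\ }\pi_\star(X/a)\xrightarrow{\ \partial\ }\pi_\star X,$$
where $j$ forgets the action.

\begin{de}
For $r\ge1$, let
$$Z_r(X)=\partial^{-1}(a^{r-1}\pi_\star X),\qquad B_r(X)=j(\ker a^{r-1}).$$
The \emph{$r^{th}$ page} of $X$ is $\E_r(X)=Z_r(X)/B_r(X)$. It has a differential $d_r$ of degree $-1+r\sigma$, with image $B_{r+1}/B_r$ and homology $\E_{r+1}(X)$.
\end{de}

By the octahedral axiom, $Z_r(X)$ is the image of $\pi_\star(X/a^r)\to\pi_\star(X/a)$, and $B_r(X)$ is the kernel of the map $\pi_\star(X/a)\to\pi_\star(X/a^r)$ induced by $a^{r-1}$.

An orientation of $\sigma$ identifies $\E_1(X)$ with $X_*[w^{\pm1}]$, where $|w|=1-\sigma$. Extend the involution $\gamma$ of $X_*$ by $\gamma w=-w$. Up to signs, which play no role, $d_1=w^{-1}(1-\gamma)$. Thus $\E_2(X)$ is a Tate cohomology group, and the pages with $r\ge2$ are killed by $2$. On these pages we put $\gamma=1$.

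The tower $\{X/a^k\}$ defines the homotopy fixed point spectral sequence, and $\E_r(X)$ is its $E_r$-term in any filtration $s\ge r-1$. That spectral sequence is multiplicative from $E_2$ on. Therefore a pairing $X\wedge Y\to W$ induces pairings of all pages, which come from the pairing on underlying homotopy and satisfy
\begin{equation}\label{eq:leibniz}
d_r(yz)=d_r(y)z+\gamma(y)d_r(z).
\end{equation}
For $r=1$ this follows directly from the formula for $d_1$.

\begin{lemma}\label{lemma:exact}
Let $X'\to X\to X''$ be a cofibre sequence of $\Z/2$-spectra.
\begin{enumerate}
\item If $\pi_\star(X/a^r)\to\pi_\star(X''/a^r)$ is onto, then $\E_r(X)\to\E_r(X'')$ is onto and $\E_r(X')\to\E_r(X)$ is injective.
\item If the hypothesis of (1) holds for all $r<k$, then the $r^{th}$ pages form a short exact sequence for $r<k$, and the $k^{th}$ pages form a long exact sequence.
\item If $\E_r(X)\to\E_r(X'')$ is onto for all $r\le k$, then $Z_k(X)\to Z_k(X'')$ is onto.
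\end{enumerate}
\end{lemma}

\begin{proof}
Under the hypothesis of (1), the map $\pi_\star(X'/a^r)\to\pi_\star(X/a^r)$ is injective. The two assertions follow from the descriptions of $Z_r$ as an image and of $B_r$ as a kernel.

For (2), the first pages form a long exact sequence. If the $r^{th}$ pages do and $r<k$, then this sequence is short exact by (1). Taking homology gives a long exact sequence of $(r+1)^{st}$ pages.

For (3), the map is onto on $B_{r+1}/B_r=d_r\E_r$ for $r<k$. As $B_1=0$, it is onto on $B_k$. It is also onto on $Z_k/B_k$, and hence on $Z_k$.
\end{proof}

\subsection{Real regular ring spectra}

If $E$ is complex oriented, put $v_0=2$ and $I_i=(v_0,\dots,v_{i-1})\subset E_*$, with $I_0=0$.

\begin{de}\label{de:regular}
A ring $\Z/2$-spectrum $E$ is \emph{Real regular of height $n\ge1$} if the following conditions hold.
\begin{enumerate}
\item The ring $E_*$ is commutative, Noetherian and concentrated in even degrees, and $j:\pi_{m\rho}E\to E_{2m}$ is onto for all $m$.
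\item There is a Real orientation $M\R\to E$. The sequence $v_0,\dots,v_{n-1}$ is regular, and $v_n$ is a unit in the non-zero ring $E_*/I_n$.
\item The rings $E_*/I_i$, for $0\le i\le n$, have finite global dimension.
\end{enumerate}
The largest of these global dimensions is the \emph{dimension} of $E$.
\end{de}

\begin{ex}\label{ex:examples}
The following spectra are commutative and Real regular, with dimension equal to their height.
\begin{enumerate}
\item The spectrum $KU$ with complex conjugation, of height $1$. Its fixed points are $KO$.
\item The spectrum $TMF_1(3)$, of height $2$, with fixed points $TMF_0(3)$. Here $E_*=\Z[\frac13][a_1,a_3,\Delta^{-1}]$ with $\Delta=a_3^3(a_1^3-27a_3)$, and $a_1,a_3$ represent $v_1,v_2$. The Real orientation, and lifts of $a_i$ to degree $i\rho$, are constructed in \cite{HM17}.
\item The spectrum $E_n$. By \cite{HS20} it is Real oriented and strongly even. Strong evenness says that the Mackey functors $\underline\pi_{m\rho-1}$ vanish and that the $\underline\pi_{m\rho}$ are constant.
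\item The spectrum $E_n^{hH}$, for $H\subset\mathbb S_n$ of odd order. It is an equivariant retract of $E_n$. So it is strongly even, and hence Real orientable \cite{HM17}. The kernel of $\mathbb S_n\to\F_{2^n}^\times$ is a pro-$2$ group, so $H$ acts faithfully on $\pi_2E_n$ modulo the maximal ideal. Thus $(E_n)_*^H\to(E_n)_*$ is a Galois extension of graded rings, and the algebraic conditions descend along it.
\end{enumerate}
A finite subgroup $G\subset\mathbb S_n$ with Sylow $2$-subgroup of order two is of the form $\{\pm1\}\times H$, so (4) accounts for $E_n^{hG}$. When $n$ is odd, $\Q_2(\sqrt{-1})$ does not embed in the division algebra, and so $\mathbb S_n$ has no element of order four.
\end{ex}

\begin{nota}
From now on $E$ is Real regular of height $n$ and dimension $d$. We put $N=2^{n+1}-1$, $w_i=w^{2^i}$ and $D_r=\E_r(E)$. We identify $y\in E_{2m}$ with the element $yw^{-m}$ of $D_1$, which has degree $m\rho$.
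\end{nota}

The only computation we import is that of Hu and Kriz \cite{HK01}. For $i\ge1$, in the spectral sequence of $M\R$, the class $w_i$ survives to the page $r=2^{i+1}-1$, and there $d_r(w_i)=v_i$.

\begin{pro}\label{pro:pages}
For $0\le i\le n$ and $2^i\le r<2^{i+1}$, we have
$$D_r=(E_*/I_i)[w_i^{\pm1}].$$
The differential is $E_*$-linear. It is zero unless $r=2^{i+1}-1$, in which case $d_r(w_i)=v_i$. Moreover $D_{N+1}=0$, and every $D_r$ has global dimension at most $d$.
\end{pro}

\begin{proof}
The elements of $E_*$ lie in the image of $j$, so they are cycles on every page. We have $d_1(w)=2$, and the other differentials on the $w_i$ come from $M\R$. Since $v_i$ is not a zero divisor in $E_*/I_i$, formula \eqref{eq:leibniz} shows that the homology of $(E_*/I_i)[w_i^{\pm1}]$ is $(E_*/I_{i+1})[w_i^{\pm2}]$. This ring is zero for $i=n$. Finally, the degree of the unit $w_i$ is independent of $\rho$. So a graded $D_r$-module amounts to a finite family of graded $E_*/I_i$-modules.
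\end{proof}

Let $\T$ be the homotopy category of $E$-modules in $\Z/2$-spectra. It has the compact generator $\Z/2_+\wedge E$.

\begin{pro}\label{pro:nilp}
\begin{enumerate}
\item We have $a^N=0$ in $\pi_\star E$, and $w^{2^{n+1}}$ lifts to a unit of $\pi_\star E$.
\item The module $E$ is compact in $\T$.
\item Suppose that $E_{2m}$ contains a unit for some odd $m$. Then $\Sigma^\sigma E$ is an integer suspension of $E$, and homotopy fixed points identify $\T$ with the homotopy category of modules over $R=E^{h\Z/2}$.
\end{enumerate}
\end{pro}

\begin{proof}
Since $D_{N+1}=0$, we have $Z_{N+1}(E)=j(\ker a^N)$. The classes $1$ and $w^{2^{n+1}}$ belong to $Z_{N+1}(E)$, and a class whose image under $j$ is a unit is itself a unit. This proves (1). It follows that $E$ is a retract of $E/a^N$, which is built from finitely many suspensions of $\Z/2_+\wedge E$. This gives (2).

In (3), there are units in degrees $m\rho$ and $2^{n+1}(1-\sigma)$. A product of powers of these has degree $c+\sigma$ for some integer $c$, so $\Sigma^\sigma E\simeq\Sigma^{-c}E$. The cofibre sequence for $a$ then shows that $E$ is a compact generator, and Morita theory \cite{SS03} applies.
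\end{proof}

The hypothesis of (3) holds throughout Example \ref{ex:examples}. The class $x\in\pi_*R$ of the introduction is the one which corresponds to $a$.

\subsection{United modules}

For $k\ge1$, put $T_k=S(k\sigma)_+\wedge E$. This module is compact, it is equivalent to $\Sigma^{k\sigma-1}E/a^k$, and
$$[\Sigma^\star T_k,M]=\pi_\star(M/a^k).$$

\begin{de}
Let $\C\subset\T$ be the full subcategory on the objects $\Sigma^VT_k$, for $V\in RO(\Z/2)$ and $1\le k\le N$. A \emph{united module} is an additive functor from $\C^{op}$ to abelian groups. United modules form an abelian category $\U$. The \emph{united homotopy} of $M\in\T$ is $hM=[-,M]\in\U$.
\end{de}

We use the usual formalism of projective classes \cite{Chr98}. Call $F\in\T$ \emph{standard} if it is a sum of objects of $\C$. For such $F$, the object $hF$ is projective and $[F,M]=\Hom_\U(hF,hM)$. Idempotents split in $\T$, so every projective united module is the united homotopy of a retract of a standard module. Since $h$ detects equivalences, $hM$ is projective if and only if $M$ is a retract of a standard module.

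\begin{lemma}\label{lemma:standard}
For $r\le k$, the $D_r$-module $\E_r(T_k)$ is free on the classes of two elements of $Z_k(T_k)$. For $r>k$ it is zero.
\end{lemma}

\begin{proof}
We may replace $T_k$ by $E/a^k$. Consider the cofibre sequence
$$E\to E/a^k\to\Sigma^{1-k\sigma}E.$$
For $r\le k$, the class $a^k$ annihilates $\pi_\star(E/a^r)$, so the second map is onto on $\pi_\star(-/a^r)$. By Lemma \ref{lemma:exact}, the $r^{th}$ pages form a short exact sequence. A basis is given by the image of $1$ and a lift to $Z_k$ of the generator on the right. Finally, $a^k$ annihilates $\pi_\star(E/a^k)$, so $Z_{k+1}=\im j=B_{k+1}$.
\end{proof}

\section{Differential modules and function spectra}\label{sec:diff}

\subsection{Modules over a node}

Let $A$ be a commutative graded ring of finite global dimension. Let $v\in A$ be a homogeneous element which is either zero or not a zero divisor. Put
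$$B=A[\epsilon]/(\epsilon^2-v\epsilon),\qquad \bar\epsilon=v-\epsilon,\qquad A_+=B/\epsilon,\qquad A_-=B/\bar\epsilon.$$
For a $B$-module $Q$, the groups
$$H^+Q=\ker\epsilon/\im\bar\epsilon,\qquad H^-Q=\ker\bar\epsilon/\im\epsilon$$
are $A/v$-modules. They are the homology groups of a periodic complex, so short exact sequences induce long exact sequences. They vanish for $Q=B$.

If $v$ is not a zero divisor, then $H^\pm A_\pm=A/v$ and $H^\mp A_\pm=0$. If $v=0$, then $A_+=A_-$ and $H^+=H^-$.

For $A=\Z$ and $v=2$ the ring $B$ is $\Z[\Z/2]$. In that case the first step of the next proof is Rim's criterion for projectivity \cite{Rim59}.

\begin{lemma}\label{lemma:node}
Let $P$ be a $B$-module which is projective over $A$, and suppose that $H^+P$ and $H^-P$ are projective over $A/v$. Then $P$ is a retract of a sum of shifts of $A_+$, $A_-$ and $B$.
\end{lemma}

\begin{proof}
We first show that a $B$-module $K$ which is projective over $A$ and has $H^\pm K=0$ is projective over $B$. The complex
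$$\cdots\to K\xrightarrow{\ \epsilon\ }K\xrightarrow{\ \bar\epsilon\ }K\to\cdots$$
is exact. Hence $K/\epsilon K$ and $K/\bar\epsilon K$ are arbitrarily high syzygies over $A$, and so they are projective over $A$. The modules $A_\pm$ have periodic free resolutions by $\epsilon$ and $\bar\epsilon$, so $\Tor^B_s(K,A_\pm)=0$ for $s>0$. If $Q$ is a module over $A_+$ or $A_-$, it follows that
$$\Ext^1_B(K,Q)=\Ext^1_A(K\otimes_BA_\pm,Q)=0.$$
An arbitrary $Q$ is an extension of the $A_+$-module $Q/\epsilon Q$ by the $A_-$-module $\epsilon Q$. Thus $K$ is projective.

Now consider $P$. By the Eilenberg swindle, after adding a sum of shifts of $A_\pm$ we may assume that $H^\pm P$ are free over $A/v$. Lifting bases gives a map $L\to P$, with $L$ a sum of shifts of $A_\pm$, which is an isomorphism on $H^\pm$. (When $v=0$, only one basis is lifted.) Choose a free $B$-module $L'$ mapping onto $P$, and form the exact sequence
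$$0\to K\to L\oplus L'\to P\to0.$$
It splits over $A$, and $H^\pm K=0$. So $K$ is projective over $B$.

Up to a shift, $B\cong\Hom_A(B,A)$ as $B$-modules. Therefore $K$ is a retract of $\Hom_A(B,W)$ for some $A$-module $W$. Since
$$\Ext^1_B(P,\Hom_A(B,W))=\Ext^1_A(P,W)=0,$$
the sequence splits over $B$.
\end{proof}

\subsection{Differential modules over the pages}

\begin{de}
A \emph{differential $D_r$-module} is a graded $D_r$-module $Q$ with a map $d_r$ of degree $-1+r\sigma$ which squares to zero and satisfies \eqref{eq:leibniz}. Its homology $HQ$ is a $D_{r+1}$-module. The \emph{cone} $K_r$ is the differential module with $D_r$-basis $e,d_re$.
\end{de}

A differential $D_1$-module is the same thing as a $D_1$-module with a semilinear involution, namely $\gamma=1-wd_1$.

\begin{pro}\label{pro:structure}
Let $r\le N$, and let $P$ be a differential $D_r$-module. If $P$ is projective over $D_r$ and $HP$ is projective over $D_{r+1}$, then $P$ is a retract of a sum of shifts of $D_r$ and $K_r$.
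\end{pro}

\begin{proof}
If the differential of $D_r$ is zero, apply Lemma \ref{lemma:node} with $A=D_r$, $v=0$ and $\epsilon=d_r$.

Otherwise $r=2^{i+1}-1$. Take $A=E_*/I_i$ and $v=v_i$, and define $\ell(b+c\sigma)=b-c$. The function $\ell$ vanishes on the degrees of $A$. It equals $2^{i+1}$ on the degree of $w_i$, and $-2^{i+1}$ on the degree of $d_r$.

For a differential module $Q$, let $Q'$ be the part of $Q$ in the strip $0\le\ell<2^{i+1}$. Then $Q=Q'[w_i^{\pm1}]$. The operator $\epsilon=w_id_r$ preserves $Q'$ and is $A$-linear. By \eqref{eq:leibniz}, for $q\in Q'$,
$$\epsilon^2q=v\epsilon q,\qquad d_r(w_iq)=\bar\epsilon q,$$
and $d_r$ commutes with $w_i^2$. So $Q\mapsto Q'$ is an equivalence from differential $D_r$-modules to $B$-modules concentrated in the strip. Moreover
$$HQ=(H^+Q'\oplus w_iH^-Q')[w_i^{\pm2}].$$
Under this equivalence, the shifts of $A_+$ and $A_-$ lying in the strip come from shifts of $D_r$, and those of $B$ come from shifts of $K_r$. The hypotheses on $P$ are those of Lemma \ref{lemma:node} for $P'$, and the result follows.
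\end{proof}

For differential modules $P$ and $Q$, let $\Hom_{D_r}(P,Q)$ consist of the homogeneous maps of all degrees. Its differential is $f\mapsto d_rf+fd_r$ for $r\ge2$, and $f\mapsto w^{-1}(f-\gamma f\gamma)$ for $r=1$. Cycles commute with the differentials, and boundaries induce zero on homology. So there is a natural map
$$\kappa:H\Hom_{D_r}(P,Q)\longrightarrow\Hom_{D_{r+1}}(HP,HQ).$$

\begin{cor}\label{cor:kappa}
If $P$ is as in Proposition \ref{pro:structure}, then $\kappa$ is an isomorphism for every $Q$.
\end{cor}

\begin{proof}
In each degree, both sides turn sums in $P$ into products. It therefore suffices to treat $P=D_r$, which is clear, and $P=K_r$. We have $HK_r=0$, and $\Hom_{D_r}(K_r,Q)$ is acyclic. Indeed, for $r\ge2$ the cone is contractible, and for $r=1$ this $\Hom$ is coinduced from the trivial group.
\end{proof}

\subsection{The pages of a function spectrum}

For $M,X\in\T$, let $F(M,X)$ be the $\Z/2$-spectrum of $E$-module maps. The evaluation pairing induces maps
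$$\Theta_r:\E_r(F(M,X))\longrightarrow\Hom_{D_r}(\E_r(M),\E_r(X)).$$
They are natural in $X$, and they commute with the differentials by subsection \ref{sub:pages}.

\begin{pro}\label{pro:function}
Suppose that $\E_r(M)$ is projective over $D_r$ for all $r$. Then $\Theta_r$ is an isomorphism for all $X$ and all $r\le N+1$. In particular $\E_{N+1}(F(M,X))=0$.
\end{pro}

\begin{proof}
Since $M_*$ is projective over $E_*$, the underlying module of $M$ is a retract of a free one. Hence $F(M,X)_*=\Hom_{E_*}(M_*,X_*)$, which is the case $r=1$. All the pairings are induced by the one on underlying homotopy, so $\Theta_{r+1}=\kappa\circ H(\Theta_r)$. We conclude by induction, applying Corollary \ref{cor:kappa} to $P=\E_r(M)$. The last assertion holds because $D_{N+1}=0$.
\end{proof}

\section{The homological dimension of united homotopy}\label{sec:dimension}

\subsection{Projective dimension}

\begin{pro}\label{pro:projective}
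For $M\in\T$, the united module $hM$ is projective if and only if $\E_r(M)$ is projective over $D_r$ for all $r$.
\end{pro}

\begin{proof}
Pages commute with sums in $\T$, because $E$ is compact. If $hM$ is projective, then $M$ is a retract of a standard module, and its pages are projective by Lemma \ref{lemma:standard}.

Conversely, assume that the pages of $M$ are projective. Choose a map $q:F\to M$ with $F$ standard and $hq$ onto. By Lemma \ref{lemma:exact}(1), the map $q$ is onto on every page. By Proposition \ref{pro:function} and projectivity, so is
$$q_*:F(M,F)\to F(M,M)$$
on the pages $r\le N+1$. Lemma \ref{lemma:exact}(3) then shows that $q_*$ is onto on $Z_{N+1}$.

Lift $j(\mathrm{id}_M)$ to an element of $Z_{N+1}(F(M,F))$. The $(N+1)^{st}$ page of $F(M,F)$ is zero, so this element lies in $B_{N+1}$, and hence in the image of $j$. We obtain a map $s:M\to F$ in $\T$ such that $qs$ is homotopic to the identity on underlying spectra. Thus $qs$ is an equivalence, and $M$ is a retract of $F$.
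\end{proof}

\begin{thm}\label{thm:dimension}
For every non-zero $M\in\T$,
$$\pd_\U hM=\max_{1\le r\le N}\pd_{D_r}\E_r(M)\le d.$$
If $E$ is commutative, then some $M$ has $\pd_\U hM\ge n$.
\end{thm}

\begin{proof}
Starting from $M_0=M$, choose cofibre sequences
\begin{equation}\label{eq:resolution}
M_{s+1}\to F_s\to M_s
\end{equation}
with $F_s$ standard and $hF_s\to hM_s$ onto. Then $hM_s$ is an $s^{th}$ syzygy of $hM$. By Lemma \ref{lemma:exact}(2), each sequence \eqref{eq:resolution} is short exact on the pages $r\le N$. By Lemma \ref{lemma:standard}, the pages of $F_s$ are free. So $\E_r(M_s)$ is an $s^{th}$ syzygy of $\E_r(M)$.

Applying Proposition \ref{pro:projective} to $M_s$, we see that $\pd_\U hM\le s$ if and only if $\pd_{D_r}\E_r(M)\le s$ for all $r$. The bound $d$ comes from Proposition \ref{pro:pages}.

If $E$ is commutative, lift $v_0,\dots,v_{n-1}$ to $\pi_{*\rho}E$, and let $M$ be the smash product over $E$ of their cofibres. Then $M_*=E_*/I_n$, which has projective dimension $n$.
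\end{proof}

\subsection{Universal coefficients}

\begin{cor}\label{cor:uct}
For $M,M'\in\T$ there is a convergent spectral sequence
$$\Ext^s_\U(h\Sigma^VM,hM')\Longrightarrow[\Sigma^{V-s}M,M'].$$
If $E$ is commutative, there is also a convergent spectral sequence
$$\Tor^\C_s\big(\pi_V(M'\wedge_E-),hM\big)\Longrightarrow\pi_{V+s}(M'\wedge_EM).$$
Both are concentrated in $0\le s\le d$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:dimension}, the module $M_d$ in \eqref{eq:resolution} is a retract of a standard module. We may therefore end the resolution with $F_d=M_d$. Apply $[\Sigma^\star-,M']$ and $\pi_\star(M'\wedge_E-)$ to this finite tower. The Yoneda lemma identifies the first pages of the resulting spectral sequences with the complexes which compute $\Ext$ and $\Tor$.
\end{proof}

Taking $M=E\wedge X$ for a spectrum $X$, and $M'=E$ or $M'=E\wedge Y$, gives spectral sequences for $R^*(X)$ and $R_*(X\wedge Y)$, with no hypothesis on $X$ or $Y$.

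\begin{cor}
A composite of $d+1$ maps in $\T$ which vanish on united homotopy is zero. So is a composite of $2d+2$ maps which vanish on $\pi_\star$.
\end{cor}

\begin{proof}
A map out of $M_s$ which vanishes on $h$ is zero on $F_s$, so it factors through $\Sigma M_{s+1}$. With the finite resolution above we have $M_{d+1}=0$, which gives the first claim. Each $T_k$ has two cells, so a composite of two maps which vanish on $\pi_\star$ vanishes on $h$.
\end{proof}

In the terminology of \cite{HL13}, the ring spectrum $E_n^{h\Z/2}$ thus has global dimension at most $2n+1$.

\subsection{Duality and injective dimension}

Injective united modules are realised by Brown--Comenetz duals \cite{BC76}. For the $\Z/2$-equivariant construction and its module structures, see \cite{Ric16}. For $Y\in\C$, let $IY\in\T$ represent the cohomological functor
$$X\longmapsto\Hom_\Z([Y,X],\Q/\Z).$$
It exists by Brown representability, since $Y$ is compact. For every united module $L$, the Yoneda lemma gives
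$$\Hom_\U(L,hIY)=\Hom_\Z(L(Y),\Q/\Z).$$
So the objects $hIY$ are injective and cogenerate $\U$. Moreover $[X,IY]=\Hom_\U(hX,hIY)$ for all $X$.

\begin{thm}\label{thm:injective}
For every $M\in\T$, the injective dimension of $hM$ is at most $d$. Every united module of finite projective dimension has projective dimension at most $d$.
\end{thm}

\begin{proof}
Starting from $M^0=M$, choose cofibre sequences $M^s\to J^s\to M^{s+1}$, where $J^s$ is a product of modules $IY$ and $hM^s\to hJ^s$ is injective. By Theorem \ref{thm:dimension} applied to $M^{d+1}$,
$$\Ext^1_\U(hM^{d+1},hM^d)=\Ext^{d+1}_\U(hM^{d+1},hM)=0.$$
Hence $hM^d$ is a summand of $hJ^d$, and so it is injective.

If $L$ has finite projective dimension $m$, then $\Ext^m_\U(L,P)\ne0$, where $P$ is the last term of a projective resolution of length $m$. Since $P$ is the united homotopy of a module, the first part gives $m\le d$.
\end{proof}

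The relation between universal coefficient theorems and Gorenstein conditions of this kind is studied in general in \cite{DSS17}.

\begin{cor}\label{cor:realise}
Suppose that $d\le2$. A united module is of the form $hM$ if and only if it has finite projective dimension. An isomorphism $hM\cong hM'$ is induced by an equivalence if and only if a single obstruction in $\Ext^2_\U(h\Sigma M,hM')$ vanishes.
\end{cor}

\begin{proof}
The condition is necessary by Theorem \ref{thm:dimension}. If $L$ satisfies it, Theorem \ref{thm:injective} gives a projective resolution
$$0\to hF_2\to hF_1\to hF_0\to L\to0,$$
where the $F_i$ are retracts of standard modules. The maps come from $\T$, and the composite $F_2\to F_0$ is null. The cofibre $X$ of $F_2\to F_1$ has $hX=hF_1/hF_2$. Any extension $X\to F_0$ of $F_1\to F_0$ is injective on $h$, and its cofibre realises $L$.

The obstruction is the differential $d_2$ in the first spectral sequence of Corollary \ref{cor:uct}.
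\end{proof}

\section{All the theories are needed}\label{sec:minimal}

For a non-empty set $S\subset\{1,\dots,N\}$, let $\C_S$ be the full subcategory of $\C$ on the suspensions of the $T_j$ with $j\in S$. Let $h_SM$ be the restriction of $hM$ to $\C_S$. The functor $h_S$ still detects equivalences: if $M/a^j=0$, then $a$ is invertible on $M$, and so the underlying spectrum of $M$ is zero.

\begin{lemma}\label{lemma:finite}
Let $M$ be built by cofibre sequences from finitely many objects of $\C$. Then there is a map $F\to M$ which is onto on $h_S$, with $F$ a finite sum of objects of $\C_S$.
\end{lemma}

\begin{proof}
The ring $\pi_\star(E/a)=E_*[w^{\pm1}]$ is finite over the Noetherian subring $E_*[w^{\pm2^{n+1}}]$. This subring lies in the image of $j$, by Proposition \ref{pro:nilp}. So $\pi_\star(E/a)$ is a Noetherian $\pi_\star E$-module. By long exact sequences, the same holds for each $\pi_\star(M/a^j)$. Now choose finitely many generators for every $j\in S$.
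\end{proof}

\begin{thm}\label{thm:minimal}
Let $S$ be a proper non-empty subset of $\{1,\dots,N\}$, and let $k$ be the least positive integer not in $S$. Then $h_ST_k$ has infinite projective dimension as a module over $\C_S$.
\end{thm}

\begin{proof}
Starting from $M_0=T_k$, use Lemma \ref{lemma:finite} to choose cofibre sequences $M_{s+1}\to F_s\to M_s$, with $F_s$ a finite sum of objects of $\C_S$ and $h_SF_s\to h_SM_s$ onto. Suppose that the projective dimension is finite. Then $M_m$ is a retract of $F_m$ for some $m$. Since $1,\dots,k-1$ belong to $S$, Lemma \ref{lemma:exact}(2) shows that each of these cofibre sequences induces a long exact sequence of $k^{th}$ pages.

Suppose first that $S$ has no element larger than $k$. Then $\E_k(F_s)=0$ for all $s$, and $\E_k(M_m)=0$. The long exact sequences give $\E_k(T_k)=0$. This contradicts Lemma \ref{lemma:standard}, because $D_k\ne0$.

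Otherwise, let $l$ be the least element of $S$ larger than $k$, and define $i$ by $2^i\le l<2^{i+1}$. Choose a homogeneous prime $\p\subset E_*$ minimal over $I_i$. For the rest of the proof, all pages are localised at the homogeneous elements of $E_*\setminus\p$. These elements are cycles, so the differentials localise. The rings $D_r$ with $r\le l$ are now graded local. The ring $D_l$ is graded Artinian of finite global dimension, so it is a graded field.

Call a module $X$ \emph{good} if $\E_r(X)$ is free of finite rank for $k\le r\le l$, and generated by $d_r$-cycles for $k\le r<l$. In the latter range, Nakayama's lemma gives a basis of $\E_r(X)$ consisting of cycles. By \eqref{eq:leibniz}, their classes form a basis of $\E_{r+1}(X)$.

Every $F_s$ is good by Lemma \ref{lemma:standard}, since $S$ contains no integer $j$ with $k\le j<l$. A retract of a good module is good, so $M_m$ is good. On the other hand $T_k$ is not good, because its $k^{th}$ page has rank two and its next page is zero. To reach a contradiction, it remains to prove that $M_s$ is good whenever $M_{s+1}$ is.

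Consider the maps $\phi_r:\E_r(M_{s+1})\to\E_r(F_s)$. As $l\in S$, Lemma \ref{lemma:exact}(1) shows that $\phi_l$ is injective. It is split, because $D_l$ is a graded field. Now let $k\le r<l$, and suppose that $\phi_{r+1}$ is a split injection. In bases of cycles, the matrix of $\phi_r$ has cycles as entries, and their classes form the matrix of $\phi_{r+1}$. Some maximal minor is a unit in $D_{r+1}$. That minor lies outside $\p D_r$, so it is a unit in $D_r$, and $\phi_r$ is a split injection. By descending induction, $\phi_r$ is a split injection for all $k\le r\le l$.

The long exact sequence of $k^{th}$ pages is therefore short exact. Its homology is a long exact sequence of $(k+1)^{st}$ pages, which is short exact for the same reason, and so on up to the $l^{th}$ page. For $k\le r\le l$, the module $\E_r(M_s)$ is thus the quotient of $\E_r(F_s)$ by a direct summand. It is free of finite rank, and it is generated by cycles when $r<l$. So $M_s$ is good.
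\end{proof}

The theorem of the introduction follows from Theorems \ref{thm:dimension}, \ref{thm:injective} and \ref{thm:minimal}, applied to the spectra of Example \ref{ex:examples} and translated to $R$-modules by Proposition \ref{pro:nilp}(3).

\end{document}
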